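\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Sym}{Sym}

\title{Multiwinner Analogues of Plurality Without\\ Scores, Continuity, or Anonymity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Skowron, Slinko, and Talmon determined which committee scoring rules satisfy the fixed-majority criterion when $k$ out of $m\ge 2k$ candidates are elected. We treat all $m$ and $k$, and we assume of the rule only that it is neutral and consistent. If such a rule satisfies the criterion, then its winners minimize the total distance to the voters' favorite committees, up to an additive constant that does not depend on the election. For anonymous rules the constant is zero, and we obtain an exact characterization. The distance is a metric on committees, with one exception: for $m=2k$ there are two-stage rules, which first divide the candidates into halves and then choose a half.
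\end{abstract}

\section{Introduction}

A multiwinner rule satisfies Debord's \emph{fixed-majority criterion}~\cite{debord} if a majority of voters who agree on their $k$ best candidates always get exactly this committee. Faliszewski et al.~\cite{fsst} used the criterion to identify the analogues of Plurality among the committee scoring rules of Elkind et al.~\cite{efss}. For $m\ge2k$, they proved that these analogues are the top-$k$-counting rules whose counting functions are nonconstant and obey a weak form of convexity.

That theorem starts from a rule that already adds up scores. So the rule weighs all voters equally, it is continuous, and it rewards higher positions. We ask: \emph{How much of this structure does the criterion force by itself?} We keep only neutrality and consistency. (The latter says that if two electorates share some winners, then these are the winners of their union.) A \emph{median rule} minimizes the sum of the distances to the voters' top-$k$ sets, for a metric on committees that does not depend on the candidates' names. Bloc is an example. Our results hold for all $1\le k<m$.

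\begin{enumerate}
\item For $m\ne2k$, the winners of every neutral, consistent, fixed-majority rule are optimal for a median rule up to an additive constant. For $m=2k$ the same holds if we also allow distances that identify a committee with its complement (Theorem~\ref{thm:general}). Neither neutrality nor the constant can be dropped.
\item An anonymous, neutral, consistent rule satisfies the criterion if and only if it refines a median rule or, for $m=2k$, one of the two-stage \emph{split rules} that we introduce (Theorem~\ref{thm:anon}).
\item Among committee scoring rules, the criterion singles out median rules, and the convexity condition of~\cite{fsst} is the triangle inequality. This part is elementary, and it extends to every qualified majority (Proposition~\ref{pro:quota} and Corollary~\ref{cor:scoring}).
\end{enumerate}

For anonymous single-winner rules, results of this kind go back to Young~\cite{young} and Lepelley~\cite{lepelley}. The extensions of Young's theorem to committees in the literature do not apply here. That of Skowron, Faliszewski, and Slinko~\cite{sfs} concerns rules that rank all committees, and it assumes anonymity, continuity, and committee dominance. Lackner and Skowron~\cite{ls} and Dong and Lederer~\cite{dl} study rules that only output winners, but for approval ballots and under anonymity, continuity, and further axioms. Quota versions of the criterion appear in the work of Scriven and Kohli~\cite{sk}.

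Following Young, we turn a rule into a tiling of a vector space by convex cones. To recover scores from the tiling, we use the method of canonical scalings, which Voronoi and Zhitomirskii developed for parallelohedra (see Garber, Gavrilyuk, and Magazinov~\cite{ggm}). The work lies in verifying the local conditions that this method needs, in handling tilings that are not face-to-face, which do occur without continuity, and in removing anonymity.

\section{Preliminaries}

We fix a set $C$ of $m$ candidates and a committee size $k$ with $1\le k<m$. We put $r=\min(k,m-k)$, $G=\Sym(C)$, and $[t]=\{1,\dots,t\}$. Committees are denoted by $x,y,z$. We write $\bar x=C\setminus x$ and $\delta(x,y)=|x\setminus y|$. The group $G$ is transitive on the ordered pairs with a given value of $\delta$. If $m=2k\ge4$, an unordered pair $\{x,\bar x\}$ is a \emph{split} with \emph{sides} $x$ and $\bar x$.

\paragraph{Elections and Rules.}
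Let $\Pi$ be the set of rankings of $C$. For $\pi\in\Pi$, the first $k$ candidates form the committee $\tp(\pi)$, and $\pos_\pi(x)\subseteq[m]$ is the set of positions of the members of $x$. An \emph{election} $E$ assigns a ranking to each voter in a finite nonempty subset of $\N$. The vector $\#E\in\R^\Pi$ counts its rankings. The unit vectors are $e_\pi$, and $\one$ is the all-ones vector. The union of elections with disjoint voter sets is $E+E'$.

A \emph{rule} $\calR$ maps each election to a nonempty set of committees. It is \emph{anonymous} if $\calR(E)$ depends only on $\#E$, and \emph{neutral} if it commutes with $G$. It is \emph{consistent} if $\calR(E+E')=\calR(E)\cap\calR(E')$ whenever this intersection is nonempty. It satisfies the \emph{fixed-majority criterion} if $\calR(E)=\{x\}$ whenever more than half of the voters have top $x$. It \emph{refines} $\calR'$ if $\calR(E)\subseteq\calR'(E)$ for all $E$.

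\paragraph{Scoring Rules.}
A real function $f$ on the $k$-subsets of $[m]$ defines the \emph{committee scoring rule} $\calR_f$, which maximizes the sum of $f(\pos_\pi(x))$ over the voters' rankings $\pi$. In~\cite{efss,fsst}, $f$ must be \emph{monotone}, meaning that better positions never score less. We do not require this. We call $f$ \emph{top-$k$-counting} if $f(I)=g(|I\cap[k]|)$ for some function $g$.

\paragraph{Distances.}
Let $h\colon\{0,\dots,r\}\to\R_{\ge0}$ satisfy $h(0)=0$, and put $d(x,y)=h(\delta(x,y))$. We call $d$ a \emph{committee distance} if it satisfies the triangle inequality. Numbers $i,i',j\le r$ are the values of $\delta$ on some three committees exactly if $|i-i'|\le j\le i+i'$ and $i+i'+j\le m$, so the requirement is that $h(j)\le h(i)+h(i')$ for these triples. A committee distance is a \emph{committee metric} if it vanishes only for $y=x$. For $m=2k\ge4$, it is a \emph{split metric} if it vanishes exactly for $y\in\{x,\bar x\}$. We let $\cost_E(x)$ be the sum of $d(\tp(\pi),x)$ over the voters' rankings $\pi$.

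\section{Fixed-Majority Consistent Rules}

In this section we introduce the two families of rules that appear in our characterization.

\subsection{Median Rules}

\begin{definition}
The \emph{median rule} of a committee metric outputs the committees of minimum cost.
\end{definition}

Bloc corresponds to $h(j)=j$, and the Perfectionist rule of~\cite{fsst} to $h(j)=1$ for $j>0$. Every median rule satisfies the criterion. Indeed, a voter with top $x$ favors $x$ over $y$ by $d(x,y)$, and no voter favors $y$ over $x$ by more than that.

Among scoring rules the converse is not hard, even for qualified majorities. The criterion \emph{with quota $q$} is obtained by replacing ``half'' with ``a fraction $q$''.

\begin{proposition}\label{pro:quota}
Let $\frac12\le q<1$. Given $f$, put $h(j)=\max\{f(I)-f(J):|I\setminus J|=j\}$. Then $\calR_f$ satisfies the criterion with quota $q$ if and only if $h$ defines a committee metric and, for all $I$,
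\[
\tfrac{1-q}{q}\,h(|I\setminus[k]|)\ \le\ f([k])-f(I)\ \le\ h(|I\setminus[k]|).
\]
\end{proposition}

\begin{proof}
The upper bound always holds, and $h\ge0$. If $|I\setminus J|=j$ and the triple $i,i',j$ is realizable, then some $I'$ has $|I\setminus I'|=i$ and $|I'\setminus J|=i'$. So $h$ always defines a committee distance.

For $j\in[r]$, let $\ell_j$ be the minimum of $f([k])-f(I)$ subject to $|I\setminus[k]|=j$. Let $\delta(x,y)=j$. A voter with top $x$ favors $x$ over $y$ by at least $\ell_j$, any voter favors $y$ over $x$ by at most $h(j)$, and both bounds are attained. So the criterion holds exactly if $\xi\ell_j>(1-\xi)h(j)$ for all $j$ and all rational $\xi\in(q,1]$. This means that $\ell_j>0$ and $q\ell_j\ge(1-q)h(j)$, which is the stated condition.
\end{proof}

\begin{corollary}\label{cor:scoring}
A committee scoring rule satisfies the fixed-majority criterion if and only if it is a median rule. For monotone $f$, this holds exactly if $f$ is top-$k$-counting and $h(j)=g(k)-g(k-j)$ satisfies $h(1)>0$ and $h(i+j)\le h(i)+h(j)$ for all $i+j\le r$.
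\end{corollary}

\begin{proof}
Take $q=\frac12$. For nondecreasing $h$, the listed inequalities imply all the triangle inequalities.
\end{proof}

For $m\ge2k$ we have $r=k$, and this is the characterization of~\cite{fsst}.

\subsection{Split Rules}

\begin{definition}
Let $m=2k\ge4$ and let $d$ be a split metric. Let $\phi$ map the $k$-subsets of $[m]$ to $[-1,1]$, with $\phi([k])=1$ and $\phi([m]\setminus I)=-\phi(I)$. The \emph{split rule} of $d$ and $\phi$ outputs the committees that have minimum cost and nonnegative $\phi$-score.
\end{definition}

If a majority has top $x$, then only $x$ and $\bar x$ have minimum cost, and the $\phi$-score of $\bar x$ is negative. So split rules satisfy the criterion. Each of them has an anonymous, neutral, consistent refinement, which minimizes the cost first and maximizes the $\phi$-score second.

\begin{example}
Let $C=\{a,b,c,d\}$, $k=2$, $h(1)=1$, $h(2)=0$, and $\phi(\{i,j\})=(5-i-j)/2$. Three voters have top $\{a,b\}$, two have top $\{c,d\}$, and three vote $c\succ a\succ d\succ b$. The best split has sides $\{a,b\}$ and $\{c,d\}$, and $\{c,d\}$ wins with $\phi$-score $\frac12$. Under every committee metric, $\{a,b\}$ costs less than $\{c,d\}$. So no refinement of this rule refines a median rule.
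\end{example}

\section{Majority Tilings}

This section contains the geometric part of our argument. The \emph{outcomes} are either all the committees or, if $m=2k\ge4$, all the splits. We name a split by either of its sides.

\begin{definition}
Let $G$ act linearly on a finite-dimensional real space $V$. A \emph{majority tiling} assigns to each outcome $x$ a closed convex cone $K_x$, its \emph{cell}, and a vector $v_x\in\inter K_x$. We require that both assignments be $G$-equivariant, that the cells cover $V$ and have disjoint interiors, and that $v_x+v_y\in K_x$ for all $x,y$.

The tiling is \emph{regular} if $K_x=\{p:s_x(p)\ge s_y(p)\text{ for all }y\}$ for an equivariant family of linear functionals $s_x$.
\end{definition}

\begin{theorem}\label{thm:tiling}
Every majority tiling has one of the following forms.
\begin{enumerate}
\item[(a)] It is regular, and the differences $s_x-s_y$ are unique up to a common positive factor.
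\item[(b)] The outcomes are committees, $m=2k\ge4$, and the sets $K_x\cup K_{\bar x}$ form a majority tiling of form (a) indexed by splits. Moreover, $K_x$ is the part of $K_x\cup K_{\bar x}$ where $\varphi_x\ge0$, for an equivariant family of functionals with $\varphi_{\bar x}=-\varphi_x$ and $\varphi_x(v_x)=1$.
\end{enumerate}
\end{theorem}

The theorem follows from Lemmas~\ref{lem:lift} and~\ref{lem:flat} below.

\subsection{Walls and Blocks}

For $x\ne y$, choose a nonzero functional $u_{xy}$ that is nonnegative on $K_x$ and nonpositive on $K_y$. The interior of $\{p:u_{xy}(p)\ge0\text{ for all }y\ne x\}$ meets no cell other than $K_x$, so this polyhedral cone equals $K_x$. Since $v_x+v_y$ lies in both cells, we can normalize so that $u_{xy}(v_x)=1=-u_{xy}(v_y)$. Then $u_{xy}(v_y+v_z)\le0$ gives $u_{xy}(v_z)\le1$, and hence
\begin{equation}\label{eq:minus}
v_x-v_z\in K_x\qquad\text{for all }x,z.
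\end{equation}

If $K_x\cap K_y$ has codimension one, then it is a \emph{wall}, and $x$ and $y$ are \emph{neighbors}. The normal $u_{xy}$ is then unique. So it is fixed by the permutations that fix $x$ and $y$, and negated by those that exchange them. Each facet of a cell is covered by walls, and we call it \emph{shared} if it contains more than one. A face of codimension two is a \emph{ridge}.

Take a generic point of a cone contained in a cell. The tangent cones of the cells at this point, taken modulo the span of that cone, tile the quotient space. We call this tiling the \emph{local picture}. The images of the vectors $v_x$ are interior to their tiles, and so they are distinct. Two cells are \emph{opposite} in the local picture if their tiles meet only in $0$. The image of $v_x+v_y$ is then $0$. Thus \emph{each cell has at most one opposite}.

\begin{lemma}\label{lem:plane}
A two-dimensional local picture has at most four sectors. If it has four, they are cut out by two lines.
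\end{lemma}

\begin{proof}
Nonconsecutive sectors are opposite, which gives the bound. Suppose that the sectors are $x,z,x',z'$ in cyclic order. The image of $v_x+v_z$ is nonzero and lies on the ray between $x$ and $z$. Its negative lies on the ray between $x'$ and $z'$. The same applies to the other two rays.
\end{proof}

The \emph{blocks} of a pair $(x,y)$ of distinct outcomes are
\[
A=x\cap y,\qquad P=x\setminus y,\qquad Q=y\setminus x,\qquad O=C\setminus(x\cup y).
\]
The \emph{exchange} of two blocks of equal size is an involution that maps one onto the other and fixes the remaining candidates. The exchange of $P$ and $Q$ exchanges $x$ and $y$. For splits, so does the exchange of $A$ and $O$.

The \emph{classes} of a functional $u\ne0$ are the classes of the equivalence relation ``$a=b$ or the transposition $(ab)$ fixes $u$''. Suppose that $u$ is fixed by the transpositions within blocks and negated by the exchange of $P$ and $Q$. Then $P$ and $Q$ are classes. Indeed, a class properly containing one of them would be invariant under the exchange. It would contain $P\cup Q$, and the exchange would fix $u$.

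\begin{lemma}\label{lem:classes}
Let $x$ and $y$ be neighbors, and let $u=u_{xy}$.
\begin{enumerate}
\item[(i)] If the outcomes are committees and $u_{xz}=u$ for a neighbor $z\ne y$ of $x$, then $m=2k$ and $z=\bar y$.
\item[(ii)] If $m=2k$, $y\ne\bar x$, and the exchange of $A$ and $O$ negates $u$, then every wall in the hyperplane $u=0$ involves only outcomes among $x,\bar x,y,\bar y$.
\end{enumerate}
In particular, in a tiling indexed by splits, distinct walls span distinct hyperplanes.
\end{lemma}

\begin{proof}
An exchange of two blocks other than $\{P,Q\}$ and $\{A,O\}$ fixes $v_x$ or $v_y$, so it cannot negate $u$.

(i) The sets $x\setminus z$ and $z\setminus x$ are classes of $u$. So the first is $P$ or $A$, and the second is $Q$ or $O$. Their exchange negates $u$, and $z\ne y$. So they are $A$ and $O$, and $z=P\cup O=\bar y$.

(ii) Here all four blocks are classes. If a wall in $u=0$ has blocks $A',P',Q',O'$, then $P'$ and $Q'$ are classes whose exchange negates $u$. So $\{P',Q'\}$ is $\{P,Q\}$ or $\{A,O\}$, and $A'$ and $O'$ are the other two classes.
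\end{proof}

\subsection{Tilings Without Shared Facets}

In this subsection no facet is shared, so every wall is a facet of both its cells. By Lemma~\ref{lem:classes}, this covers all tilings indexed by splits. The next lemma is the conical version of a result of Gruber and Ryshkov~\cite{gr}.

\begin{lemma}
Any two cells meet in a common face.
\end{lemma}

\begin{proof}
The tangent cones of the cells at a point $p$ are connected through common facets, so they have the same lineality space. This space is the span of the smallest face containing $p$, in each of these cells. Hence the set of cells containing a point is locally constant, and so constant, on the relative interior of each face. It follows that the smallest face containing $p$ is the same in all cells that contain $p$.
\end{proof}

Suppose that $x$ and $x'$ are opposite at a face $\Phi$ of codimension two or three. Then $K_x\cap K_{x'}=\Phi$, and we obtain two facts.
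\begin{itemize}
\item[(O1)] Every permutation that preserves $\{x,x'\}$ permutes the cells at $\Phi$.
\item[(O2)] If $\delta(y,z)=\delta(x,x')$, then $y$ and $z$ are not neighbors.
\end{itemize}
Few cells meet at $\Phi$, so (O1) forces small orbits. We list the possibilities that we need.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item[(i)] Let $x\ne x'$ be committees. Any other committee that is a union of their blocks is $\bar x$ or $\bar x'$, or contains $P\cup Q$, or is disjoint from $P\cup Q$. There is at most one of each of the last two kinds. If $m=2k$ and such a committee $y$ contains $P\cup Q$, then $\delta(x,y)=\delta(x,x')$.
\item[(ii)] Let $z,z'$ be committees with blocks $A,\{a\},\{b\},O$. Let $x$ be a committee that is fixed by $(ab)$, has $\delta(x,z)\ge2$, and has at most two images under $\Sym(A)\times\Sym(O)$. Then either $m=2k\pm1$ and there is only one such $x$, or $(m,k)=(6,3)$ and $x$ is $O\cup\{c\}$ with $c\in A$ or $\{a,b,c\}$ with $c\in O$.
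\end{enumerate}
\end{lemma}

\begin{proof}
(i) A union of size $k$ that contains exactly one of $P$ and $Q$ is among $x,x',\bar x,\bar x'$. One that contains both is $P\cup Q$ or $P\cup Q\cup O$, and one that contains neither is $O$ or $A\cup O$. In both cases the two options are nested. If $m=2k$, then $P\cup Q\cup O$ is too large, so $y=P\cup Q$ and $|A|=|P|$.

(ii) Suppose that $a,b\notin x$. Then $x$ omits $i\ge1$ members of $A$ and contains $i+1$ members of $O$, so $\binom{|A|}{i}\binom{|O|}{i+1}\le2$. This forces $|O|=i+1$. It also forces either $|A|=i$, in which case $x=O$ and $m=2k+1$, or $|A|=|O|=2$. The case $a,b\in x$ follows by taking complements.
\end{proof}

\begin{lemma}\label{lem:three}
Every ridge lies in exactly three cells.
\end{lemma}

\begin{proof}
The sectors at a ridge $\Phi$ are pointed, so there are three or four. Suppose that they are $x,z,x',z'$ in cyclic order. For splits this contradicts Lemmas~\ref{lem:plane} and~\ref{lem:classes}, so the outcomes are committees.

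Assume first that no transposition fixes both members of one opposite pair and exchanges those of the other. By (O1), $z$ and $z'$ are unions of blocks of $(x,x')$. If neither of them separated $P$ from $Q$, a transposition between $P$ and $Q$ would fix both and move $x$, contrary to the assumption. So $\{z,z'\}=\{\bar x,\bar x'\}$ by Lemma~\ref{lem:orbits}(i) and (O1). By Lemma~\ref{lem:plane}, $u_{x\bar x}$ and $u_{x'\bar x'}$ are proportional. But their classes differ.

So we may assume that $(ab)$ fixes $x$ and $x'$ and exchanges $z$ and $z'$. By (O1) and (O2), both $x$ and $x'$ satisfy the hypotheses of Lemma~\ref{lem:orbits}(ii). Hence $(m,k)=(6,3)$. After renaming the candidates, and relabeling every cell by the complementary committee if necessary, we have
\[
x=123,\qquad x'=124,\qquad z=156,\qquad z'=256.
\]
The normal $u_{123,156}$ is proportional to $u_{256,124}$, so it is negated by exchanging $56$ with $14$. By symmetry, any two committees with $\delta=2$ are neighbors, and their normal is negated by exchanging $Q$ with $A\cup O$. Applied to the pair $(123,345)$ and the permutation $(34)(56)$, this gives $u_{124,346}=-u_{123,345}$. Both normals are nonnegative on $\Phi=K_{123}\cap K_{124}$, so they vanish there. Thus $\Phi$ lies in the facet $K_{123}\cap K_{345}$, and $345$ is a fifth cell at $\Phi$. This is a contradiction.
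\end{proof}

At a ridge with cells $x,y,z$ there is a relation
\begin{equation}\label{eq:ridge}
\lambda_{xy}u_{xy}+\lambda_{yz}u_{yz}+\lambda_{zx}u_{zx}=0
\end{equation}
with positive coefficients, unique up to scale. As in~\cite{ggm}, the \emph{gain} of the step from the facet $xy$ to the facet $xz$ of $K_x$ is $\lambda_{zx}/\lambda_{xy}$, and gains multiply along paths. Gains are $G$-invariant.

\begin{lemma}\label{lem:gain}
In every cell, the cycle of facets around a face of codimension three has gain $1$.
\end{lemma}

\begin{proof}
The local picture at the face divides a sphere into $N\ge4$ convex polygons, with three at each vertex. By Euler's formula, $3N-6$ pairs of them share an edge. The other $(N-3)(N-4)/2$ pairs are opposite, and these pairs are disjoint. So $N\le6$.

We use two observations. First, a cycle that is reversed by a symmetry has gain $1$. Second, all the cycles have gain $1$ if some continuous nonlinear function is linear on each tile. Indeed, the coefficients of its jumps across the walls are proportional to those of~\eqref{eq:ridge} at each ridge. If one of them were zero, then all would be.

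If $N=4$, the tiles are simplicial and there are four rays. We can prescribe arbitrary values on these rays, and the second observation applies.

Let $N\ge5$, and let $x,x'$ be opposite. We claim that some transposition $\tau$ within a block of $(x,x')$ moves one of the other cells. Otherwise those $N-2$ outcomes are unions of blocks. For splits, only one further split is of this kind. For committees, Lemma~\ref{lem:orbits}(i) and (O1) show that $\bar x$ and $\bar x'$ are among them. These two are opposite by (O2), so $N=6$. Then a neighbor of $x$ contains $P\cup Q$, contrary to (O2). This proves the claim.

If $N=5$, the tiles of $x$ and $x'$ are simplicial, and $\tau$ reverses the cycle of $x$. So this cycle has gain $1$, and its three facets $xz$ have positive weights $w_z$ whose ratios are the gains. Take the function $0$ on the tile of $x$, and $-w_zu_{xz}$ on the tile of each neighbor $z$. It is continuous by~\eqref{eq:ridge}, and it extends linearly to the simplicial tile of $x'$. The second observation applies.

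If $N=6$, every cell has an opposite, so it suffices to treat $x$. Let its neighbors be $y,z,y',z'$ in cyclic order. Either $\tau=(ab)$ reverses this cycle, and we are done, or $\tau y=y'$ and $\tau z=z'$. We exclude the latter. Write $z=A\cup\{a\}$ and $y=Y\cup\{a\}$, with $b\notin A\cup Y$, and put $O=C\setminus(A\cup\{a,b\})$. The group $H=\Sym(A)\times\Sym(O)$ fixes $z$ and $z'$ and commutes with $\tau$. So it preserves $\{y,y'\}$ and $\{x,x'\}$.

For committees, $H$ then fixes $Y\ne A$. So $Y=O$ and $m=2k$. Lemma~\ref{lem:orbits}(ii) now gives $\delta(x,y)=1=\delta(z,z')$, contrary to (O2).

For splits, $k\ge3$ because there are at least six splits. The group $H$ preserves the partition of $A\cup O$ into $Y$ and the rest, which differs from $\{A,O\}$. So both parts meet $A$, and both have $k-1\ge2$ members. A transposition within $A$ between the two parts changes the partition, which is a contradiction.
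\end{proof}

\begin{lemma}\label{lem:lift}
A majority tiling without shared facets has form (a).
\end{lemma}

\begin{proof}
The facets and ridges of $K_x$ are the vertices and edges of a polytope, namely a cross-section of the dual cone. The graph of a polytope is connected, and its cycles are generated by the two-dimensional faces. These are the cycles of Lemma~\ref{lem:gain}. So the facets of $K_x$ have positive weights $w_{xy}$ whose ratios are the gains, and the weights are unique up to one factor for each cell.

The cycles of the graph of neighbors are generated by the triangles around ridges, because a generic loop in $V$ can be contracted while avoiding the faces of codimension three. The product of $w_{xy}/w_{yx}$ around such a triangle is $1$. So we can choose the factors to make $w_{xy}=w_{yx}$, and then only one common factor remains free.

By~\eqref{eq:ridge}, the functionals $w_{xy}u_{xy}$ sum to zero around each of these triangles, and hence around each cycle. So $w_{xy}u_{xy}=s_x-s_y$ for some functionals $s_x$. Averaging over $G$ makes the family equivariant and keeps these differences positive multiples of the normals. The set where $s_x$ is largest lies in $K_x$. These closed sets cover $V$, so they are the cells. Finally, any family that defines the tiling yields weights that satisfy~\eqref{eq:ridge}, which proves uniqueness.
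\end{proof}

\subsection{Tilings With a Shared Facet}

\begin{lemma}\label{lem:flat}
A majority tiling with a shared facet has form (b).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classes}, the outcomes are committees, $m=2k\ge4$, and some $x$ has neighbors $y$ and $\bar y$ with $u_{xy}=u_{x\bar y}$. We call such a pair $(x,y)$, and the corresponding facet of $K_x$, \emph{flat}.

Averaging the functionals $u_{z\bar z}$ over $G$, we get an equivariant family $\varphi_z$ with $\varphi_{\bar z}=-\varphi_z$, $\varphi_z\ge0$ on $K_z$, and $\varphi_z(v_z)=1$. For all committees $t,z$,
\begin{equation}\label{eq:phi}
\varphi_t(v_z+v_{\bar z})=0,\quad\text{and $\varphi_t,\varphi_z$ are proportional only if $z\in\{t,\bar t\}$}.
\end{equation}
The first statement holds because some permutation exchanges $t$ with $\bar t$ and $z$ with $\bar z$. The second holds because the classes of $\varphi_t$ are $t$ and $\bar t$. We put $\alpha_z=v_z-v_{\bar z}$.

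\medskip\noindent\emph{Step 1: a flat facet is half of a convex cylinder.}
Fix a flat pair $(x,y)$ with normal $u$. The exchange of $P$ and $Q$ and the exchange of $A$ and $O$ both negate $u$. Their product $\sigma$ fixes $u$, and it exchanges $x$ with $\bar x$ and $y$ with $\bar y$. So $u=u_{\bar xy}=u_{\bar x\bar y}$ as well, and flatness is symmetric. For each of these four committees $t$, let $\Phi_t$ be the facet of $K_t$ in $u=0$. By Lemma~\ref{lem:classes},
\[
\Omega:=\Phi_x\cup\Phi_{\bar x}=\Phi_y\cup\Phi_{\bar y}.
\]
By~\eqref{eq:phi} and $u(v_x+v_{\bar x})=2$, the functionals $u,\varphi_x,\varphi_y$ are linearly independent.

The functional $\varphi_x$ takes both signs on each of the convex sets $\Phi_y$ and $\Phi_{\bar y}$. Hence $\Phi_x=\Omega\cap\{\varphi_x\ge0\}$, and $F=\Omega\cap\{\varphi_x=0\}=\Phi_x\cap\Phi_{\bar x}$ is a convex cone of codimension two. Likewise $\Phi_y=\Omega\cap\{\varphi_y\ge0\}$. Since $\sigma$ preserves $F$ and negates $\varphi_y$, the latter takes both signs on $F$. So it vanishes on no facet of $F$.

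We claim that $\Omega=F+\R\alpha_x$. By~\eqref{eq:minus}, $\alpha_x\in\Phi_x$ and $-\alpha_x\in\Phi_{\bar x}$, which gives one inclusion. For the other, by symmetry take $p\in\Phi_x$, and choose $\lambda\ge0$ such that $p'=p-\lambda\alpha_x$ has $\varphi_x(p')=0$. If $p'\notin F$, then $p'$ violates the inequality of some facet of $F$. Pick $q$ in this facet with $\varphi_y(q)\ne0$. For small $\varepsilon>0$, the points $q+\varepsilon p$ and $q-\varepsilon\lambda\alpha_x$ lie in $\Omega$, and in the same one of the cones $\Phi_y,\Phi_{\bar y}$. So their sum $2q+\varepsilon p'$ lies in $F$, a contradiction.

Thus $\Omega$ is a convex cone, invariant under translation by $\R\alpha_x$ and, symmetrically, by $\R\alpha_y$. The facets of $\Phi_x$ are $F$ and the sets $\Theta_x$, where $\Theta$ is a facet of $\Omega$ and $\Theta_t=\Theta\cap\{\varphi_t\ge0\}$.

\medskip\noindent\emph{Step 2: the facets of $K_x$ adjacent to $\Phi_x$.}
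At a generic point of $F$ we see $x$, $\bar x$, and a half-plane that belongs to $y$ or $\bar y$. By Lemma~\ref{lem:plane} there is no other sector. So the other facet of $K_x$ at $F$ is its wall with $K_{\bar x}$.

Now take a generic point of some $\Theta_x$. Replacing $y$ by $\bar y$ if necessary, we have $\varphi_x>0$ and $\varphi_y>0$ there. So $x$ and $y$ appear as adjacent pointed sectors, and $\bar x$ and $\bar y$ do not appear. By Lemmas~\ref{lem:plane} and~\ref{lem:classes}(ii), there is exactly one more sector, $z$. We show that $(x,z)$ is flat.

Suppose that it is not. Then the wall of $x$ and $z$ is a facet of both cells, so $\Theta_x$ is a ridge of $K_z$. If $(y,z)$ is not flat either, then $\Theta_y$ is a ridge of $K_z$ too. If $(y,z)$ is flat, then Step~1 for this pair shows that $\Theta=\Theta_y+\R\alpha_y$ is a facet of its cylinder. In that case $\Theta_z$ is a ridge of $K_z$, and $\pm\alpha_z\in\Theta$. A cone has only one face with a given span, so $\Theta_x=\Theta_t$, where $t=y$ in the first case and $t=z$ in the second. Hence some $\psi=\varphi_x-\lambda\varphi_t$ vanishes on $\Theta$, and $\psi\ne0$ by~\eqref{eq:phi}.

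If $t=y$, then $\psi$ does not change sign on $\Omega$, as it vanishes on a facet. But $\sigma$ preserves $\Omega$ and negates $\psi$. So $\psi$ vanishes on $\Omega$, contrary to the independence of $u,\varphi_x,\varphi_y$.

If $t=z$, then $\psi$ vanishes at $\alpha_x,\alpha_y,\alpha_z$, and so by~\eqref{eq:phi} at $v_x,v_y,v_z$. The images of these vectors are interior to three different sectors, so they span the plane of the local picture. Thus $\psi=0$, again a contradiction.

\medskip\noindent\emph{Step 3: conclusion.}
By Step~2, a facet adjacent to a flat facet of $K_x$ is flat or is the wall with $K_{\bar x}$. The graph of a polytope stays connected when one vertex is deleted~\cite{balinski}. So all facets of $K_x$ other than that wall are flat. The cells $K_x$ and $K_{\bar x}$ have the same flat normals. These normals therefore cut out $K_x\cup K_{\bar x}$, and $\varphi_x$ divides this cone into the two cells. With the vectors $(v_x+v_{\bar x})/2$, the unions form a majority tiling indexed by splits, to which Lemma~\ref{lem:lift} applies.
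\end{proof}

\section{Criterion for Fixed-Majority Consistency}

We now return to voting rules. We first show how a rule produces a majority tiling, and then we prove our two main theorems.

\subsection{From Rules to Tilings}

To accommodate rules that are not anonymous, we work with words. Let $\Lambda\supseteq\Pi$ be a finite alphabet on which $G$ acts, extending its action on $\Pi$. For a word $w$, the vector $\#w\in\R^\Lambda$ counts its letters. Subwords need not be contiguous. When the outcomes are splits, the top of a ranking means the split that has its top committee as a side.

\begin{lemma}\label{lem:words}
Suppose that each nonempty word is assigned a nonempty set of winning outcomes, equivariantly, and that there are integers $a,b\ge0$ with the following properties.
\begin{enumerate}
\item[(W1)] A word over $\Pi$ in which more than half of the letters are $\pi$ is won by $\tp(\pi)$.
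\item[(W2)] A word that consists of $b$ copies of $\pi\in\Pi$ and one further letter, in any order, is won by $\tp(\pi)$.
\item[(W3)] If a word can be partitioned into $t\ge1$ subwords won by $x$ and more than $at$ further rankings with top $x$, then $x$ is its only winner.
\end{enumerate}
Then $\R^\Lambda$ has a majority tiling in which $v_x$ is the average of the $e_\pi$ with top $x$. For all such $\pi$ and all $\pi'\in\Pi$, we have $e_\pi\in\inter K_x$ and $e_\pi+e_{\pi'}\in K_x$, and $\#w+ae_\pi\in K_x$ whenever $x$ wins $w$.
\end{lemma}

\begin{proof}
Let $M_x$ be the convex cone generated by the vectors $\#w+ae_\pi$, where $x$ wins $w$ and $\tp(\pi)=x$. It contains $e_\pi$ and $e_\lambda+(a+b)e_\pi$ for each letter $\lambda$, so it has full dimension. Using long words, we see that the closures of these cones cover the nonnegative orthant, and that the closure of $M_x$ contains $e_\pi+e_{\pi'}$. By symmetry, each closure contains $\one$.

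Call a word \emph{safe for $x$} if it has a partition as in (W3). Suppose that the interiors of $M_x$ and $M_y$ share a rational point $p$. Then $p-\varepsilon e_\pi\in M_x$ for small rational $\varepsilon>0$, and similarly for $y$. So some multiple of $p$ is the count of both a word $w$ that is safe for $x$ and a word $w'$ that is safe for $y$. Let $n$ be their length.

The power $w^N$ is safe for $x$. It also contains $N-n+1$ disjoint copies of $w'$. To find them, match the letters of $w'$ with those of $w$, and take the $j$th letter of the $i$th copy from the $(i+j-1)$th factor. Only $n(n-1)$ letters are left over, while each copy of $w'$ has a spare ranking with top $y$. For large $N$ we can allot $a+b$ spare rankings to each leftover letter and still keep one. By (W2), $w^N$ is then safe for $y$. So $x=y$.

Thus for $x\ne y$ some nonzero functional $u_{xy}$ is nonnegative on $M_x$ and nonpositive on $M_y$. It vanishes at $\one$. So the closures $K_x$ of the cones $M_x+\R\one$ have disjoint interiors and cover $\R^\Lambda$. As before, $K_x$ is cut out by the $u_{xy}$. Each $u_{xy}$ is negative at some $e_\lambda$, and hence positive at $e_\pi$. So $e_\pi\in\inter K_x$.
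\end{proof}

\begin{lemma}\label{lem:metric}
Suppose that a regular majority tiling of $\R^\Lambda$ has $e_\pi\in\inter K_{\tp(\pi)}$ and $e_\pi+e_{\pi'}\in K_{\tp(\pi)}$ for all $\pi,\pi'\in\Pi$. Then there is a $G$-invariant metric $d$ on the outcomes such that
\[
s_x(e_\pi)-s_y(e_\pi)=d(\tp(\pi),y)-d(\tp(\pi),x)\qquad\text{for all }x,y,\pi.
\]
\end{lemma}

\begin{proof}
If $\pi$ and $\pi'$ have tops $x$ and $y$, then $e_\pi+e_{\pi'}\in K_x\cap K_y$. So $s_x(e_\pi)-s_y(e_\pi)=s_y(e_{\pi'})-s_x(e_{\pi'})$. This number therefore depends only on $x$ and $y$, and we call it $d(x,y)$. It is symmetric, invariant, and positive for $x\ne y$, and the displayed formula follows. The inequality $s_x\ge s_z$ at $e_\pi+e_{\pi'}$ reads $d(x,y)\le d(x,z)+d(z,y)$.
\end{proof}

\subsection{Anonymous Rules}

\begin{theorem}\label{thm:anon}
Let $1\le k<m$. An anonymous, neutral, consistent rule satisfies the fixed-majority criterion if and only if it refines a median rule, or $m=2k\ge4$ and it refines a split rule.
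\end{theorem}

\begin{proof}
Refinements inherit the criterion, which gives one direction. For the other, apply Lemma~\ref{lem:words} with $\Lambda=\Pi$, $a=0$, and $b=2$. Every $x\in\calR(E)$ then has $\#E\in K_x$. If the tiling has form (a) of Theorem~\ref{thm:tiling}, then Lemma~\ref{lem:metric} shows that $x$ has minimum cost for a committee metric.

If it has form (b), then the same lemma shows that $x$ has minimum cost for a split metric, and we also have $\varphi_x(\#E)\ge0$. By equivariance, $\varphi_x(e_\pi)=\phi(\pos_\pi(x))$ for some function $\phi$. This function changes sign under complementation, and $\phi([k])=\varphi_x(v_x)=1$. Finally, $v_x+e_\pi\in K_x$ gives $\phi\ge-1$, and so $|\phi|\le1$.
\end{proof}

\subsection{Rules That Need Not Be Anonymous}

\begin{theorem}\label{thm:general}
Let $1\le k<m$, and let $\calR$ be a neutral, consistent rule that satisfies the fixed-majority criterion. Then there are a committee distance $d$ and a constant $c$ such that
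\[
\cost_E(x)\le\min_y\cost_E(y)+c\qquad\text{for all elections $E$ and all }x\in\calR(E).
\]
Here $d$ is a committee metric, or $m=2k\ge4$ and $d$ is a split metric.
\end{theorem}

We compare the actual voters with an auxiliary supply of voters who obey a median rule or a split rule exactly. A group of voters that deviates too much from this standard becomes a new letter, and a second application of Theorem~\ref{thm:tiling} rules it out.

\begin{proof}
Fix a nonprincipal ultrafilter on $\N$. A function of $i_1<\dots<i_t$ with finitely many values has an iterated limit $\lim_{i_1}\cdots\lim_{i_t}$ along it. Variables on which the function does not depend can be dropped from the limit. Any finitely many such functions take their limit values simultaneously at some tuple, which can be chosen with arbitrarily large entries.

\medskip\noindent\emph{Step 1: standard voters.}
Adjoin new voters $1',2',\dots$, which we call \emph{standard}. To evaluate an election with $t$ standard voters, replace them, in order, by $i_1<\dots<i_t$ and take the limit. The extended rule is neutral and consistent, and it satisfies the criterion. An election is \emph{standard} if all its voters are. Its result depends only on its word of rankings. So the proof of Theorem~\ref{thm:anon} gives a tiling of $\R^\Pi$ such that $\#F\in K_x$ whenever $F$ is standard and $x\in\calR(F)$.

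If this tiling has form (b), then from now on the outcomes are splits, $D_x=K_x\cup K_{\bar x}$, and a split wins when one of its sides does. Otherwise the outcomes are committees and $D_x=K_x$. In both cases $D_x$ is the cone where $x$ has minimum cost for an invariant metric $d$ on the outcomes.

For each committee $x$, let $e_x$ be the unit vector of some ranking with top $x$. The choice will not affect membership in the cones $D_y$, and for splits neither will the choice of a side. We have $e_x\pm e_\pi\in D_x$ and $e_x+D_x\subseteq\inter D_x$.

Let $E$ be an election and $p\in\mathbb Z^\Pi$. We say that an outcome \emph{wins $E\oplus p$} if it wins $E+F$ for some standard $F$, possibly empty, with $\#F\equiv p$ modulo $\one$. Every $p$ can be realized in this way by fresh voters.

\medskip\noindent\emph{Step 2: combining elections.} We prove the following statement.
\begin{itemize}
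\item[($*$)] If $E_1,\dots,E_t$ are disjoint and $x$ wins each $E_i\oplus p_i$, then $x$ is the only outcome that wins $(\sum E_i)\oplus p$, for every integer vector $p\in\sum p_i+6te_x+D_x$.
\end{itemize}
Let $F,F'$ be disjoint standard elections, and take committees $x\in\calR(E+F)$ and $y\in\calR(E+F')$. If some integer vector $\eta$ satisfies
\begin{equation}\label{eq:swap}
\#F+\eta\in\inter K_y\quad\text{and}\quad\#F'+\eta\in\inter K_x,
\end{equation}
then $x=y$. To see this, realize $\eta$ by a fresh standard election $H$. Then $\calR(F+H)=\{y\}$ and $\calR(F'+H)=\{x\}$. By consistency, $\calR(E+F+F'+H)$ equals both $\{y\}$ and $\{x\}$.

We deduce a \emph{replacement principle}: if $\#F'-\#F\in2e_x+D_x$, then $x$ and $y$ are the same outcome. For committees, take $\eta=e_y-\#F$. For splits, suppose that $y\notin\{x,\bar x\}$. Let $U$ be spanned by the differences $e_\pi-e_{\pi'}$ of rankings with the same top split. All the cones $D_z$ are invariant under $U$. Together with the vectors $v_z+v_{\bar z}$, the space $U$ spans $\R^\Pi$. So $\varphi_x$ and $\varphi_y$ are independent on $U$ by~\eqref{eq:phi}, and both are positive at some integer vector $\beta\in U$. Then $\eta=e_y-\#F+N\beta$ satisfies~\eqref{eq:swap} for large $N$, a contradiction.

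For splits we can also force a side: if $\varphi_x(\#F')>|E|+2$, where $|E|$ is the number of voters, then $\bar x\notin\calR(E+F')$. Indeed, let $F$ consist of $|E|+1$ fresh standard voters with top $x$, so that $x\in\calR(E+F)$. For $y=\bar x$ and large $N$, the vector $\eta=N(e_x+e_{\bar x})+(|E|+2)e_{\bar x}$ satisfies~\eqref{eq:swap}.

To prove ($*$), choose fresh, disjoint standard elections $F_i$ that realize $p_i+2e_x$. For splits, add a large multiple of $e_x-e_{\bar x}$ to each of these vectors. Then $\calR(E_i+F_i)=\{x\}$ for each $i$, so $x$ wins the union. Replace $\sum F_i$ by a fresh election that realizes $\sum p_i+(2t+2)e_x$, and replace that one by any given election that realizes $p$. The principle applies to both replacements, since $2t+4\le6t$.

\medskip\noindent\emph{Step 3: deviation from the standard.}
For an election $E$ of original voters, let $\rho(E)$ be the least integer $n\ge0$ such that every outcome $x$ wins $E\oplus(ne_x-\#E)$. If $E$ has one voter, then $x$ wins $E\oplus2e_x$, and ($*$) gives $\rho(E)\le9$. It also gives
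\[
\rho(E+E')\le\rho(E)+\rho(E')+12.
\]
So $\rho$ is finite, and adding a voter raises it by at most $21$. We claim that $\rho$ is bounded.

Suppose that it is not. By the last inequality, $\rho$ is unbounded on the elections in which all voters cast some fixed ranking $\pi$, even if we exclude any finite set of voters. Let $z=\tp(\pi)$. Let $d_{\min}$ and $d_{\max}$ be the extreme positive values of $d$, and fix an integer $T>9$ with $(T-6)d_{\min}>38d_{\max}$. Adding voters one at a time, we find disjoint elections $E_1,E_2,\dots$ with
\[
\#E_i=n_ie_\pi\qquad\text{and}\qquad T<\rho(E_i)\le T+21.
\]

Choose disjoint standard elections $F_i$ that realize $-n_ie_\pi$, and further distinct standard voters $r_i$. Put $L_i=E_i+F_i$. We use the alphabet $\Lambda=\Pi\sqcup G$. At index $i$, a letter $\pi'\in\Pi$ stands for voter $r_i$ casting $\pi'$, and a letter $g\in G$ stands for the election $gL_i$. To evaluate a word of length $t$, place its letters at indices $i_1<\dots<i_t$, form the union, and take the limit. Property (W1) is inherited. Properties (W2) and (W3) follow from ($*$) and neutrality, with $b=T+27$ and $a=6$.

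Lemma~\ref{lem:words} gives a tiling $(K'_x)$ of $\R^\Lambda$. We check that $K'_x\cap\R^\Pi=D_x$. Long words over $\Pi$ show that $K'_x$ contains the nonnegative part of $D_x$. So the all-ones vector of $\R^\Pi$ lies in every cell, every separating functional vanishes on it, and $D_x\subseteq K'_x$. Conversely, if $p\in K'_x\cap\R^\Pi$ and $\varepsilon>0$, then $p+\varepsilon e_x$ lies in no other cell, and so it lies in $D_x$.

By our choice of outcomes, the new tiling therefore cannot have form (b). So it is regular, with functionals $s_x$. By the uniqueness in Theorem~\ref{thm:tiling}(a), applied to $(D_x)$, we can scale them so that Lemma~\ref{lem:metric} yields the metric $d$. Let $L$ be the letter given by the identity of $G$, and put $\theta_x=s_x(e_L)$. We show that
\begin{equation}\label{eq:theta}
|\theta_y-\theta_z|\le19\,d(y,z)\qquad\text{for all outcomes }y\ne z.
\end{equation}

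Let $(y',e')$ be either $(y,e_y)$ or $(z,e_\pi)$. By the fixed-majority criterion, $y'$ wins $E_i\oplus(n_ie_y+e')$ for every $i$. Let $t$ win a word $w$ with
\[
\#w=e_L+N(e_\pi+e_y)+13e'.
\]
Then $\#w+6e_t\in K'_t$. For large $N$ this forces $e_\pi+e_y\in D_t$, because there are finitely many cells and they are closed. For some $i$, the outcome $t$ wins $E_i\oplus(-n_ie_\pi+N(e_\pi+e_y)+13e')$. Now consider
\begin{align*}
p&=\bigl(-n_ie_\pi+N(e_\pi+e_y)+13e'\bigr)+6e_t+n_i(e_\pi+e_y)\\
 &=\bigl(n_ie_y+e'\bigr)+6e'+N(e_\pi+e_y)+6(e'+e_t).
\end{align*}
By ($*$), the first line makes $t$ the only winner of $E_i\oplus p$, and the second makes $y'$ its only winner. So $t=y'$, and $\#w+6e'\in K'_{y'}$. Since $s_y$ and $s_z$ agree at $e_\pi+e_y$, the two choices of $y'$ give~\eqref{eq:theta}.

Finally, let $x$ be any outcome, and let $t$ win a word that consists of $L$ followed by $T$ copies of the ranking with unit vector $e_x$. Then $e_L+Te_x+6e_t\in K'_t$, so
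\[
(T-6)\,d(x,t)\le\theta_t-\theta_x\le38d_{\max}.
\]
Hence $t=x$. So for some $i$, every outcome $x$ wins $E_i\oplus(Te_x-\#E_i)$. This contradicts $\rho(E_i)>T$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $n$ be an integer bound on $\rho$, and let $x$ win $E$. Choose $y$ with $\#E+(n+12)e_x\in D_y$, and put $p=(n+12)e_x+(n+6)e_y$. Since $y$ wins $E\oplus(\rho(E)e_y-\#E)$, it is the only winner of $E\oplus p$ by ($*$). But $x$ wins $E\oplus0$ and $p=6e_x+(n+6)(e_x+e_y)$, so the same is true of $x$. Thus $\#E+(n+12)e_x\in D_x$, and the theorem holds with $c=(n+12)d_{\max}$.
\end{proof}

\begin{remark}
The constant cannot be omitted. Let $m\ne2k$ and $r\ge2$, and put $h(1)=3$ and $h(j)=4$ for $j\ge2$. Consider the rule that minimizes the cost when voter $1$ has weight $\frac32$ and all others have weight $1$. It is neutral and consistent. It satisfies the criterion, because a majority of the voters still has more than half of the weight. The elections without voter $1$ show that the only median rule it could refine is that of $h$. Now let voters $1,2,3$ have tops $x,y,z$, with $\delta(x,y)=\delta(y,z)=1$ and $\delta(x,z)=2$. The weighted rule elects $x$, which has cost $7$, whereas $y$ has cost $6$.

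Neutrality cannot be omitted either. For $k=1$ and three candidates on a line, the rule that minimizes the total distance to the voters' favorites is anonymous and consistent, and it satisfies the criterion. With $n$ voters at each end and one in the middle, it elects a candidate who trails the Plurality winners by $n-1$ votes.
\end{remark}

\section{Conclusions and Further Research}

The link between the fixed-majority criterion and top-$k$-counting rules does not depend on the assumption that the rule is given by scores. Under neutrality and consistency, the criterion produces a distance between committees, and it forces the rule to treat the voters equally in minimizing this distance, up to a bounded error. Among anonymous rules, the order within the top $k$ positions and below them matters only for breaking ties and for the second stage of a split rule.

Our proof of Theorem~\ref{thm:general} gives no explicit constant, and we do not know whether $c/d_{\max}$ can be bounded in terms of $m$ and $k$ alone. We have also not described all the consistent ways of breaking the ties of a median rule, or the ways in which a rule that is not anonymous may choose a side of a split.

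\end{document}
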